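\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Symmetries of simple vertex algebras in positive characteristic]{Automorphism group schemes of simple lattice and affine vertex algebras in positive characteristic}
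\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a prime $p$ divides the determinant of a positive definite even lattice, the simple quotient of the lattice vertex algebra in characteristic $p$ can have symmetries that do not exist in characteristic zero. We determine its automorphism group scheme for every lattice and every prime. The group is smooth and its identity component is reductive. Its Weyl group is generated by the reflections of the lattice in vectors of norm $2p^i$, and the new symmetries are generated by fields of weight $p^i$ that depend only on $z^{p^i}$. We also determine the automorphism group schemes of the simple quotients of simply laced affine vertex algebras, at all positive integer levels and in all positive characteristics.
\end{abstract}

\maketitle

\tableofcontents

\subsection*{Introduction}

Let $L$ be a positive definite even lattice and $V_L$ its vertex algebra over $\bZ$. Dong and Nagatomo \cite{DN99} computed the automorphism group of $V_L\otimes\mathbb{C}$. Carnahan and Kobayashi \cite{CK25} extended their description to all commutative rings: $\Aut V_L$ is an extension of a finite group by a split reductive group $G_L$, whose roots are the norm $2$ vectors of $L$. This answer is the same in every characteristic, but the structure of the vertex algebra is not. If a prime $p$ divides $\det L$, then $V_L\otimes\bF_p$ has a nonzero radical, and the counterpart of the complex vertex operator algebra is its simple quotient $\Vb_L$. As is pointed out in \cite{CK25}, this quotient can be more symmetric than $V_L$. For instance, the $A_2$ lattice in characteristic $3$ yields a group of type $G_2$. In this paper we find all symmetries of $\Vb_L$, for all $L$ and $p$.

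For nonzero $\alpha\in L$, let $q(\alpha)$ be the largest power of $p$ that divides every inner product of $\alpha$ with a lattice vector, and put
\[ \Phi=\{\alpha\in L\setminus\{0\} \mid (\alpha,\alpha)=2q(\alpha)\}. \]
Our main result (Theorem \ref{thm:main}) is that the group scheme of homogeneous automorphisms of $\Vb_L$ is smooth, and that its identity component is the split reductive group with character lattice $L$ and root system $\Phi$. The component group is $O(L)/W(\Phi)$. If $p\nmid\det L$, this is the group of \cite{CK25}. In general, groups of types $B_n$, $C_n$, $F_4$ and $G_2$ appear. Extra symmetry also occurs in arbitrarily large characteristic, already for indecomposable lattices of rank two.

In characteristic zero, the derivations of a simple rational $C_2$-cofinite vertex operator algebra of CFT type all come from weight one vectors, by a recent theorem of Han \cite{H26}. The weight one space of $\Vb_L$ is too small for this, and may well be zero. The missing derivations come from the Frobenius map. The field attached to $e^\alpha$ in $\Vb_L$ is a series in $u=z^{q(\alpha)}$, and if $\alpha\in\Phi$, it behaves like a weight one current on the $u$-line. We call such fields \emph{Frobenius currents}. We show that their residues in $u$ integrate to root subgroups, and that residues of Frobenius currents span all homogeneous derivations (Corollary \ref{cor:noether}). The same mechanism governs affine vertex algebras, which are among the examples proposed for study in \cite{CK25}. In simply laced type, the automorphism group scheme of the simple quotient at level $\ell$ is a product of copies of the level one group, one for each nonzero digit of $\ell$ in base $p$ (Theorem \ref{thm:affine}).

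The closest earlier work is that of Griess and Lam \cite{GL15}. They found exceptionally large automorphism groups for quotients attached to root lattices in characteristics $2$ and $3$, building on results for Lie algebras due to Steinberg \cite{St61} and Frohardt--Griess \cite{FG92}. The appearance of the exceptional groups in Corollary \ref{cor:root-lattices} is therefore not new. For a root lattice, $\Vb_L$ is generated in weight one. For a general lattice there is no such reduction to a Lie algebra. Lattice vertex algebras in positive characteristic are also studied in \cite{Mu14}, \cite{GL26} and \cite{MZ26}. We do not use these papers, and we claim no priority for the description of $\Vb_L$ in Proposition \ref{prop:quotient}, which is only our starting point.

The treatment of the torus and its normalizer follows \cite{DN99} and \cite{CK25}. The other two steps need different methods. First, the new root subgroups need not lift to $V_L$, so we cannot verify their properties by comparison with complex points. We reduce these properties to identities among residues of symmetric functions, and those identities do lift to characteristic zero. Second, we classify derivations directly, by showing that a derivation of nonzero lattice degree is determined by its value on one vector. Smoothness and reductivity then follow from the Lie algebra. We treat only positive definite lattices and homogeneous automorphisms.

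\subsection*{Overview of the paper}

In section 1, we review simple quotients and the formulas that define $V_L$.

In section 2, we describe $\Vb_L$ and its Frobenius currents.

In section 3, we introduce the root datum and construct the root subgroups.

In section 4, we classify derivations, prove the main theorem, and give examples.

In section 5, we treat affine vertex algebras.

In section 6, we list some open problems.

\section{Review of vertex algebras in positive characteristic}

Throughout, $p$ is a prime, $k=\bF_p$, and $R$ is a commutative $k$-algebra. A subscript $R$ denotes base change. Graded vertex algebras are defined as in \cite[\S1.1]{CK25}, with modes written $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. We use the commutator formula, the iterate formula, skew-symmetry and translation covariance, all of which hold over any ring. Automorphisms and derivations always preserve weight.

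\subsection{Simple quotients}

\begin{defn}
Let $U=\bigoplus_{n\geq0}U_n$ be a graded vertex algebra over $k$ with finite dimensional pieces and $U_0=k\unit$. For $v\in U$, let $\langle v\rangle$ be the coefficient of $\unit$ in $v$. A \textbf{word} is a composite $w=a^1_{(n_1)}\cdots a^s_{(n_s)}$ with $s\geq0$ and each $a^i$ homogeneous. We set
\[ \rad U=\{v\in U\mid \langle wv\rangle=0\text{ for all words }w\},\qquad \overline{U}=U/\rad U. \]
\end{defn}

\begin{lem}\label{lem:radical}
Let $U$ and $U'$ be as in the definition.
\begin{enumerate}
\item $\rad U$ is the largest proper graded ideal of $U$.
\item A vector $v\in U_R$ lies in $(\rad U)_R$ if and only if $\langle wv\rangle=0$ for all words $w$. It suffices to use words in a set of homogeneous generators of $U_R$. In particular, automorphisms of $U_R$ descend to $\overline{U}_R$, and for every field $K\supset k$, $\overline{U}_K$ is the unique simple graded quotient of $U_K$.
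\item Let $(a_i)$ and $(a_i')$ be families of homogeneous generators of $\overline{U}_R$ and $\overline{U'}_R$, with matching weights. If $\langle w\unit\rangle$ takes the same value on corresponding words in the two families, then $a_i\mapsto a_i'$ extends to an isomorphism.
\item $\overline{U\otimes U'}=\overline{U}\otimes\overline{U'}$.
\end{enumerate}
\end{lem}
\begin{proof}
The radical is graded and stable under all modes. Let $\partial^{(n)}v=v_{(-n-1)}\unit$. By translation covariance, $w\partial^{(n)}v$ is a linear combination of vectors $\partial^{(i)}w'v$, where $w'$ is a word. Those with $i>0$ have no component of weight zero. So the radical is stable under the $\partial^{(n)}$, and it is an ideal by skew-symmetry. A proper graded ideal meets $U_0$ trivially, and hence lies in the radical. This proves (1).

The first claim of (2) follows by expanding in a $k$-basis of $R$. The second follows from the iterate formula, and the remaining claims follow as in (1). By (2), a linear combination of vectors $w\unit$ vanishes in $\overline{U}_R$ exactly when its counterpart vanishes in $\overline{U'}_R$. We obtain a linear bijection that fixes $\unit$ and intertwines the modes of the generators, which proves (3). For (4), apply (2) to the generators $a\otimes\unit$ and $\unit\otimes a'$. The resulting functionals are the tensor products of those for $U$ and $U'$.
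\end{proof}

If $U$ is finitely generated, then $R\mapsto\Aut(U_R)$ is represented by an affine group scheme $\Aut U$ of finite type over $k$; see \cite[\S1.1]{CK25} and \cite{GMP26}. Its Lie algebra is the space of derivations of $U$.

\subsection{Lattice vertex algebras}

Fix a positive definite even lattice $L$ of rank $r$, with dual $L^\vee\supset L$. We recall the integral form of \cite{B86}, \cite{P92}, \cite{DG12}. For $\alpha\in L$, put
\[ E_\alpha(z)=\sum_{n\geq0}s_{\alpha,n}z^n=\exp\Big(\sum_{n>0}\frac{\alpha(-n)}{n}z^n\Big), \]
so that $E_{\alpha+\beta}=E_\alpha E_\beta$. The coefficients generate a ring $\pi$. It is the polynomial ring on the $s_{\alpha,n}$, where $n\geq1$ and $\alpha$ runs over any basis of $L$. The twisted group ring $\bZ\{L\}$ has a basis $e^\lambda$, $\lambda\in L$, with $e^0=1$ and
\[ e^\lambda e^\mu=\pm e^{\lambda+\mu}=(-1)^{(\lambda,\mu)}e^\mu e^\lambda. \]
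Then $V_L=\pi\otimes\bZ\{L\}$, where $s_{\alpha,n}$ has weight $n$ and $e^\lambda$ has weight $(\lambda,\lambda)/2$.

Let $\tau_\alpha(x):\pi\to\pi[x]$ be the ring homomorphism given by
\[ \tau_\alpha(x)E_\beta(w)=E_\beta(w)(1-xw)^{(\alpha,\beta)}. \]
For a list $A=(\alpha_1,z_1;\ldots;\alpha_n,z_n)$, the normally ordered product is the operator
\[ N(A)(fe^\lambda)=\Big(\prod_iE_{\alpha_i}(z_i)\,z_i^{(\alpha_i,\lambda)}\Big)\Big(\prod_i\tau_{\alpha_i}(z_i^{-1})\Big)(f)\;e^{\alpha_1}\cdots e^{\alpha_n}e^\lambda. \]
Exchanging adjacent entries $\alpha_i,\alpha_{i+1}$ of the list multiplies $N(A)$ by $(-1)^{(\alpha_i,\alpha_{i+1})}$. We have $Y(e^\alpha,z)=N(\alpha,z)$, and the standard formulas \cite[Chapter 8]{FLM88}
\begin{align}
N(A)N(B)&=\prod_{(\alpha,z)\in A}\ \prod_{(\beta,w)\in B}(z-w)^{(\alpha,\beta)}\;N(A;B), \label{eq:product}\\
Y\big(N(\alpha_1,x_1;\ldots;\alpha_n,x_n)\unit,y\big)&=N(\alpha_1,y+x_1;\ldots;\alpha_n,y+x_n). \label{eq:iterate}
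\end{align}
Binomials are expanded in non-negative powers of their second term. All of these formulas hold over $\bZ$, and hence over $k$.

The coefficients of the series $N(A)\unit$ span $V_L$, and the leading coefficient of $Y(e^\lambda,z)e^\mu$ is $e^\lambda e^\mu$. By \eqref{eq:product}, $V_L$ is therefore generated by the vectors $e^{\pm\beta}$, with $\beta$ running over any basis of $L$.

\section{The simple quotient of a lattice vertex algebra}

We write $\Vb=\Vb_L$ for the simple quotient of $V_L\otimes k$.

\subsection{Structure of the quotient}

\begin{defn}
For nonzero $\alpha\in L$, let $q(\alpha)$ be the largest power $q$ of $p$ with $(\alpha,L)\subset q\bZ$, and put $\alpha^\vee=\alpha/q(\alpha)$. Thus $\alpha^\vee\in L^\vee\setminus pL^\vee$. A basis $\alpha_1,\ldots,\alpha_r$ of $L$ is \textbf{adapted} if $\alpha_j=m_j\alpha'_j$ for positive integers $m_j$ and a basis $\alpha_1',\ldots,\alpha_r'$ of $L^\vee$.
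\end{defn}

Adapted bases exist by the elementary divisor theorem, and $q_j=q(\alpha_j)$ is the $p$-part of $m_j$. For a list $\beta_1,\ldots,\beta_n$ in $L$, we define an \textbf{evaluation map}
\[ \ev:\pi_k\to k[x_1,\ldots,x_n],\qquad E_\gamma(w)\mapsto\prod_i(1-x_iw)^{(\beta_i,\gamma)}. \]
This is the weight zero part of $\prod_i\tau_{\beta_i}(x_i)$. Let $\pib$ be the quotient of $\pi_k$ by the intersection of the kernels of all evaluation maps.

\begin{prop}\label{prop:quotient}
We have $\Vb=\pib\otimes k\{L\}$. For any adapted basis, $\pib$ is the polynomial ring on the $s_{\alpha_j,q_jn}$, with $1\leq j\leq r$ and $n\geq1$. For each nonzero $\alpha$, the series $E_\alpha(z)$ lies in $\pib[[z^{q(\alpha)}]]$, and $s_{\alpha,q(\alpha)}\neq0$ in $\pib$. In particular,
\[ \sum_n\dim\Vb_n\,t^n=\frac{\sum_{\lambda\in L}t^{(\lambda,\lambda)/2}}{\prod_{j=1}^r\prod_{n\geq1}(1-t^{q_jn})}. \]
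\end{prop}
\begin{proof}
Let $v=\sum_\mu f_\mu e^\mu$ and $\lambda=-\sum_i\beta_i$. By \eqref{eq:product},
\[ \langle Y(e^{\beta_1},z_1)\cdots Y(e^{\beta_n},z_n)v\rangle=\pm\prod_{i<j}(z_i-z_j)^{(\beta_i,\beta_j)}\prod_iz_i^{(\beta_i,\lambda)}\cdot\ev(f_\lambda)(z_1^{-1},\ldots,z_n^{-1}). \]
So $v$ is in the radical if and only if each $f_\lambda$ is killed by the evaluation maps of the lists with sum $-\lambda$. Setting the last variable equal to zero removes the condition on the sum. This proves the first claim.

Let $q=q(\alpha)$. Since $(1-xw)^{(\beta,\alpha)}=(1-x^qw^q)^{(\beta,\alpha^\vee)}$, every evaluation of $E_\alpha(w)$ is a series in $w^q$. If $p\nmid(\beta,\alpha^\vee)$, the evaluation at the single vector $\beta$ does not kill $s_{\alpha,q}$. This proves the claims about $E_\alpha$, and shows that the $s_{\alpha_j,q_jn}$ generate $\pib$.

For their algebraic independence, use lists made from the basis of $L$ dual to $(\alpha'_j)$, and give the variables values in $\bar k$. The resulting maps are
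\[ E_{\alpha_j}(w)\mapsto\prod_i(1-x_{ij}^{q_j}w^{q_j})^{m_j/q_j}, \]
with independent choices for different $j$. Any element of $1+w^{q_j}\bar k[[w^{q_j}]]$ agrees with such a product to any prescribed order: take its $(m_j/q_j)$-th root, truncate, and factor. Hence a polynomial in the $s_{\alpha_j,q_jn}$ that vanishes in $\pib$ vanishes at all $\bar k$-points, and is zero.
\end{proof}

\subsection{Frobenius currents}

\begin{defn}
Let $q$ be a power of $p$. A vector $a$ of weight $q$ is a \textbf{Frobenius current} if $Y(a,z)$ involves only powers of $u=z^q$. Its \textbf{residue} is $a_{(q-1)}$, the coefficient of $u^{-1}$. For nonzero $\alpha\in L$, we put $h_\alpha=s_{\alpha,q(\alpha)}\in\Vb$.
\end{defn}

\begin{lem}\label{lem:currents}
Let $\alpha\neq0$ and $q=q(\alpha)$. On $\Vb$, an entry $(\alpha,z)$ of a normally ordered product depends only on $z^q$. The vector $h_\alpha$ is a Frobenius current, and its residue acts on $\pib e^\lambda$ as the scalar $(\alpha^\vee,\lambda)$.
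\end{lem}
\begin{proof}
Each of $E_\alpha(z)$, $\tau_\alpha(z^{-1})$ and $z^{(\alpha,\lambda)}$ depends only on $z^q$, which proves the first claim. Applying \eqref{eq:iterate} to the list $(\alpha,x;-\alpha,0)$ gives
\[ Y(E_\alpha(x),y)fe^\lambda=\frac{E_\alpha(y+x)}{E_\alpha(y)}\,\Big(1+\frac xy\Big)^{(\alpha,\lambda)}\,\tau_\alpha\big((y+x)^{-1}\big)\tau_{-\alpha}(y^{-1})(f)\,e^\lambda. \]
Put $u=y^q$ and $\xi=x^q$, so that $(y+x)^q=u+\xi$. Each of the three factors is a series in $u$ and $\xi$ that is trivial at $\xi=0$. So $Y(h_\alpha,y)$ is the sum of their coefficients of $\xi$. The first coefficient involves only non-negative powers of $u$. The second is $(\alpha^\vee,\lambda)u^{-1}$. The third involves only powers $u^{-n}$ with $n\geq2$.
\end{proof}

\section{Root subgroups}

\subsection{The root datum}

\begin{defn}
Let $\Phi=\{\alpha\in L\setminus\{0\}\mid(\alpha,\alpha)=2q(\alpha)\}$ and $\Phi^\vee=\{\alpha^\vee\mid\alpha\in\Phi\}$. A primitive vector $\beta\in L$ is \textbf{$p$-reflective} if $(\beta,\beta)=2p^i$ and $(\beta,L)\subset p^i\bZ$ for some $i\geq0$. Let $W\subset O(L)$ be the group generated by the reflections in $p$-reflective vectors.
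\end{defn}

\begin{lem}\label{lem:root-datum}
$(L,\Phi,L^\vee,\Phi^\vee)$ is a reduced root datum with Weyl group $W$. Its roots are the $p$-reflective vectors, except that if $p=2$ and $(\beta,L)=(\beta,\beta)\bZ$, the vector $\beta$ is replaced by $2\beta$.
\end{lem}
\begin{proof}
For $\alpha\in\Phi$, the vector $\alpha^\vee=2\alpha/(\alpha,\alpha)$ lies in $L^\vee$, has norm at most $2$, and determines $\alpha$. So $\Phi$ is finite, and reflection in $\alpha$ preserves $L$. Since $\Phi$ is stable under $O(L)$, we have a root datum. It is reduced because $q(2\alpha)\neq4q(\alpha)$.

Let $\beta$ be $p$-reflective of norm $2p^i$. Either $q(\beta)=p^i$ and $\beta\in\Phi$, or else $p=2$, $q(\beta)=2^{i+1}$ and $2\beta\in\Phi$. Conversely, write a root as $\alpha=m\beta$, with $\beta$ primitive and $m>0$. Since $(\alpha,\alpha^\vee)=2$, we have $m\leq2$. If $m=1$, then $\beta$ is $p$-reflective. If $m=2$, then $(\beta,\beta)=q(\alpha)/2$, which forces $p=2$ and $(\beta,L)=(\beta,\beta)\bZ$.
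\end{proof}

\subsection{Residues of symmetric functions}

Let $\Delta=\prod_{i<j}(u_i-u_j)$. For a symmetric series $F$ in $u_1,\ldots,u_n$, we define
\[ I_n(F)=\Res_{u_1}\cdots\Res_{u_n}\;u_1^{n-1}u_2^{n-2}\cdots u_{n-1}\,\Delta\,F. \]
Since $\Delta F$ is antisymmetric,
\begin{equation}\label{eq:vandermonde}
n!\,I_n(F)=\Res_{u_1}\cdots\Res_{u_n}\Delta^2F.
\end{equation}
This is the usual device for showing that divided powers of zero modes are integral; compare \cite{B86} and \cite{P92}.

Let $c$ be a unit in a commutative ring $C$, and suppose $F$ is a rational function with poles only along $u_i=0$ and $u_i=c$. We write $I^0$, $I^c$ and $I^\infty$ for the result of applying $I$ after expanding in $u_i$, in $u_i-c$, and in $c/u_i$, respectively. In the case of $I^c$, the variables in the definition of $I$ are the $u_i-c$.

\begin{lem}\label{lem:residues}
Let $S\in C[u_1^{\pm1},\ldots,u_n^{\pm1}]$ be symmetric, let $m\in\bZ$, and put $F=S\prod_i(u_i-c)^m$. For $a+b=n$, put $\Pi_a=\prod_{i\leq a<j}(u_i-u_j)^2$. Let $I_a$ act on the first $a$ variables and $I_b$ on the others. Then
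\[ I_aI_b(\Pi_aS)=\binom naI_n(S),\qquad I_n^\infty(F)=\sum_{a+b=n}I_a^cI_b^0(\Pi_aF). \]
\end{lem}
\begin{proof}
By linearity, we may assume $S$ is a monomial symmetric function. Both identities are then specializations of identities in $\bZ[c^{\pm1}]$, so it suffices to prove them over $\bQ(c)$. There, the first follows at once from \eqref{eq:vandermonde}. For the second, apply \eqref{eq:vandermonde} and use the residue theorem in each variable of $\Delta^2F$. It expresses the coefficient of $u_i^{-1}$ at infinity as the sum of the residues at $c$ and at $0$. By symmetry, the $\binom na$ terms with $a$ residues at $c$ are equal. Dividing by $n!$ gives the claim.
\end{proof}

\subsection{The action of the root subgroups}

Fix $\alpha\in\Phi$ and put $q=q(\alpha)$. By Lemma \ref{lem:currents}, $e^\alpha$ is a Frobenius current. Moreover, $N(\alpha,z_1;\ldots;\alpha,z_n)$ is a symmetric series in the variables $u_i=z_i^q$, and we denote it by $N_\alpha(u_1,\ldots,u_n)$.

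\begin{defn}
We define operators on $\Vb$ by
\[ X_\alpha^{(n)}=I_n\big(N_\alpha(u_1,\ldots,u_n)\big),\qquad X_\alpha=X_\alpha^{(1)}=(e^\alpha)_{(q-1)},\qquad x_\alpha(t)=\sum_{n\geq0}t^nX_\alpha^{(n)}. \]
\end{defn}

\begin{prop}\label{prop:root-groups}
The formula for $x_\alpha$ defines a homomorphism $\bG_a\to\Aut\Vb$ with differential $X_\alpha$. The commutator $[X_\alpha,X_{-\alpha}]$ acts on $\pib e^\lambda$ as $\pm(\alpha^\vee,\lambda)$, with a sign independent of $\lambda$. In particular, it is nonzero.
\end{prop}
\begin{proof}
The terms of $N_\alpha$ of total degree $d$ in the $u_i$ raise weight by $q(d+n^2)$, and $I_n$ selects terms with $d=-n^2$. So $X_\alpha^{(n)}$ preserves weight. It also adds $n\alpha$ to the lattice degree. Since $L$ is positive definite, the sum defining $x_\alpha(t)$ is finite on each weight space. Since $N_\alpha\unit$ is a power series, $x_\alpha(t)\unit=\unit$.

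We check operator identities on matrix coefficients between weight spaces. Such a matrix coefficient of $N(A)$ is homogeneous and has bounded poles, so it is a Laurent polynomial. In \eqref{eq:product} we have $(z_i-z_j)^{(\alpha,\alpha)}=(u_i-u_j)^2$. The first identity of Lemma \ref{lem:residues} therefore gives
\[ X_\alpha^{(a)}X_\alpha^{(b)}=\binom{a+b}{a}X_\alpha^{(a+b)}, \]
that is, $x_\alpha(s)x_\alpha(t)=x_\alpha(s+t)$.

Now let $\beta\in L$, and put $m=(\alpha^\vee,\beta)$, $c=y^q$ and
\[ F=\prod_{i=1}^n(u_i-c)^m\cdot N(\alpha,z_1;\ldots;\alpha,z_n;\beta,y). \]
By \eqref{eq:product}, we have
\[ X_\alpha^{(n)}Y(e^\beta,y)=I_n^\infty(F). \]
On the other hand, with $\xi_i=x_i^q$,
\[ X_\alpha^{(a)}e^\beta=I_a\Big(\prod_i\xi_i^m\cdot N(\alpha,x_1;\ldots;\alpha,x_a;\beta,0)\unit\Big), \]
where $I_a$ acts on the $\xi_i$. We apply \eqref{eq:iterate}, noting that $(y+x_i)^q=c+\xi_i$, and then multiply on the right by $X_\alpha^{(b)}$, where $a+b=n$. Formula \eqref{eq:product} contributes the factor $\Pi_a\prod_{j>a}(c-u_j)^m$. Moving the entry $(\beta,y)$ to the end of the list contributes the sign $(-1)^{bqm}$, which equals $(-1)^{bm}$ in $k$. Thus
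\[ Y(X_\alpha^{(a)}e^\beta,y)X_\alpha^{(b)}=I_a^cI_b^0(\Pi_aF). \]
By the second identity of Lemma \ref{lem:residues}, with $C=k[y^{\pm1}]$, the relation
\[ x_\alpha(t)Y(v,y)=Y(x_\alpha(t)v,y)\,x_\alpha(t) \]
holds for $v=e^\beta$. By the iterate formula, the vectors $v$ that satisfy this relation form a vertex subalgebra. It therefore holds for all $v$, and $x_\alpha(t)$ is an automorphism.

Finally, $X_\alpha e^{-\alpha}=\Res_uu^{-2}E_\alpha(z)e^\alpha e^{-\alpha}=\pm h_\alpha$. Since $X_\alpha$ is a derivation,
\[ [X_\alpha,X_{-\alpha}]=(X_\alpha e^{-\alpha})_{(q-1)}=\pm(h_\alpha)_{(q-1)}. \]
The last claims follow from Lemma \ref{lem:currents} and the fact that $\alpha^\vee\notin pL^\vee$.
\end{proof}

\section{The automorphism group scheme}

Let $G=\Aut\Vb$. The split torus $T=\underline{\Hom}(L,\bG_m)$ acts faithfully on $\Vb$, with $\lambda$-eigenspace $\pib e^\lambda$. We view $T$ as a closed subgroup of $G$.

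\subsection{Normalizer of the distinguished torus}

\begin{prop}\label{prop:torus}
The scheme-theoretic centralizer of $T$ in $G$ is $T$. The action on characters identifies $N_G(T)(\bar k)/T(\bar k)$ with $O(L)$, and every element of $O(L)$ has a representative in $G(k)$.
\end{prop}
\begin{proof}
An element $g\in G(R)$ that centralizes $T$ preserves each $\pib_Re^\lambda$, and hence its lowest weight space $Re^\lambda$. Write $ge^\lambda=\chi(\lambda)e^\lambda$. The leading coefficient of $Y(e^\lambda,z)e^\mu$ shows that $\chi$ is a homomorphism $L\to R^\times$. So $g$ agrees with an element of $T(R)$ on generators.

An element of $N_G(T)(\bar k)$ permutes the eigenspaces of $T$ and preserves their lowest weights $(\lambda,\lambda)/2$. It therefore acts on $L$ by an isometry. Conversely, each isometry lifts to an automorphism of $V_L$ over $\bZ$ that permutes the eigenspaces accordingly \cite[\S3]{CK25}. This lift descends to $\Vb$ by Lemma \ref{lem:radical}.
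\end{proof}

\subsection{Derivations}

The Lie algebra of $G$ is graded by $L$. Its component of degree $\alpha$ consists of the derivations that send each $\pib e^\lambda$ into $\pib e^{\lambda+\alpha}$. By Proposition \ref{prop:torus}, the component of degree zero is $\Lie T$.

\begin{prop}\label{prop:derivations}
$\Lie G=\Lie T\oplus\bigoplus_{\alpha\in\Phi}kX_\alpha$.
\end{prop}
\begin{proof}
Fix $\alpha\neq0$. Since $X_\alpha\neq0$ for roots, it suffices to show that the component of degree $\alpha$ has dimension at most one, and is zero unless $\alpha\in\Phi$. Let $D$ be a nonzero element of this component.

Write $(\alpha,L)=g\bZ$ with $g>0$. Let $K=L\cap\alpha^\perp$, and choose $\delta\in L$ with $(\alpha,\delta)=-g$, so that $L=\bZ\delta\oplus K$. For $\beta\in L$, we may write $De^\beta=f_\beta e^\alpha e^\beta$, where $f_\beta\in\pib$ has weight
\[ -(\alpha,\beta)-\tfrac12(\alpha,\alpha). \]
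Hence $De^\beta=0$ whenever $(\alpha,\beta)\geq0$. The vectors $e^{\pm\delta}$ and $e^\kappa$, $\kappa\in K$, generate $\Vb$. So $D$ is determined by the single element $f=f_\delta$, which is nonzero of weight $g-\frac12(\alpha,\alpha)$. Since $g$ divides $(\alpha,\alpha)$, there are only two cases.

\emph{Case 1: $(\alpha,\alpha)=2g$.} Here $f$ is a scalar, so the component has dimension at most one. The series $Y(e^\delta,z)e^\delta$ is divisible by $z^{(\delta,\delta)}$. The same must be true of its image under $D$, which is
\[ Y(De^\delta,z)e^\delta+Y(e^\delta,z)De^\delta=f\,z^{(\delta,\delta)-g}\,E_\delta(z)\big(E_\alpha(z)+(-1)^g\big)\,e^\alpha e^\delta e^\delta. \]
Thus $s_{\alpha,n}=0$ for $0<n<g$. Since $s_{\alpha,q(\alpha)}\neq0$ and $q(\alpha)$ divides $g$, we get $g=q(\alpha)$. So $\alpha\in\Phi$.

\emph{Case 2: $(\alpha,\alpha)=g$.} Here $L$ is the orthogonal sum of $\bZ\alpha$ and $K$. We take $\delta=-\alpha$, and $f$ has weight $g/2$. For $\kappa\in K$, the series $Y(e^\kappa,z)e^{-\alpha}$ has no negative powers of $z$. Neither does its image under $D$, which is $\pm E_\kappa(z)\,\tau_\kappa(z^{-1})(f)\,e^\kappa$. Since $E_\kappa(z)$ is an invertible power series, it follows that $\tau_\kappa(x)f=f$.

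Choose an adapted basis consisting of $\alpha$ and vectors of $K$. Let $f_0$ be obtained from $f$ by setting the polynomial generators that come from $K$ equal to zero. Every evaluation map is a specialization of one whose list has entries in $\bZ\alpha\cup K$. For such a list, the entries in $K$ do not affect the value of $f$, by the invariance just proved. So $f$ and $f_0$ have the same evaluations, and $f=f_0$. In other words, $f$ is a polynomial in the $s_{\alpha,qn}$, where $q=q(\alpha)$.

It follows that $q$ divides $g/2$. As $q$ is the $p$-part of $g$, the prime $p$ is odd, and $g=2nq$ with $p\nmid n$. If $n=1$, then $\alpha\in\Phi$ and $f\in kh_\alpha$, as required. Suppose $n>1$. Then $Dh_\alpha=0$, because $h_\alpha$ has weight $q$ and $\pib e^\alpha$ has lowest weight $nq$. So $D$ commutes with the residue of $h_\alpha$. By Lemma \ref{lem:currents}, their commutator is $\pm(\alpha^\vee,\alpha)D=\pm2nD$, which is nonzero. This is a contradiction.
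\end{proof}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $L$ be a positive definite even lattice, let $p$ be a prime, and let $\Vb_L$ be the simple quotient of $V_L\otimes\bF_p$. The functor that sends a commutative $\bF_p$-algebra $R$ to the group of homogeneous automorphisms of $\Vb_L\otimes R$ is represented by a smooth affine group scheme $G$. Its identity component $G^\circ$ is the split reductive group with maximal torus $T$ and root datum $(L,\Phi,L^\vee,\Phi^\vee)$, where
\[ \Phi=\{\alpha\in L\setminus\{0\}\mid(\alpha,\alpha)=2q(\alpha)\},\qquad\alpha^\vee=\alpha/q(\alpha). \]
The quotient $G/G^\circ$ is the constant group $O(L)/W$, where $W$ is generated by the reflections in $p$-reflective vectors.
\end{thm}
\begin{proof}
We use the structure theory of algebraic groups over a field, as in \cite{Mi17}. Since $k$ is perfect, $G_{\mathrm{red}}$ is a smooth closed subgroup of $G$. It contains $T$, and each $x_\alpha$ factors through it. By Proposition \ref{prop:derivations}, $\Lie G_{\mathrm{red}}=\Lie G$. Hence $\dim G=\dim\Lie G$, and $G$ is smooth.

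Let $\mathfrak{u}$ be the Lie algebra of the unipotent radical of $G^\circ_{\bar k}$. It is a $T$-stable ideal that meets $\Lie T$ trivially. If it were nonzero, it would contain some $X_\alpha$. It would then contain $[X_\alpha,X_{-\alpha}]$, which is a nonzero element of $\Lie T$ by Proposition \ref{prop:root-groups}. Thus $\mathfrak{u}=0$, and $G^\circ$ is reductive.

By Proposition \ref{prop:torus}, the split torus $T$ is maximal. By Proposition \ref{prop:derivations}, the roots are the elements of $\Phi$. The Weyl group of $G^\circ$ acts on $L$ by isometries, so the reflection attached to $\alpha$ is the orthogonal reflection. Its coroot is therefore $2\alpha/(\alpha,\alpha)=\alpha^\vee$, and the Weyl group is $W$ by Lemma \ref{lem:root-datum}.

Finally, conjugacy of maximal tori gives $G(\bar k)=G^\circ(\bar k)\,N_G(T)(\bar k)$. By Proposition \ref{prop:torus}, the component group is $O(L)/W$, and each component has a $k$-point.
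\end{proof}

\begin{cor}\label{cor:noether}
Every homogeneous derivation of $\Vb_L$ is a sum of residues of Frobenius currents. The zero modes of weight one vectors suffice if and only if $p\nmid\det L$.
\end{cor}
\begin{proof}
Each $X_\alpha$ is such a residue. For an adapted basis, the $\alpha_j^\vee$ form a basis of $L^\vee\otimes k=\Lie T$, so the residues of the $h_{\alpha_j}$ span $\Lie T$. The weight one vectors of lattice degree zero give only the image of $L$ in $L^\vee\otimes k$, which is a proper subspace if $p\mid\det L$. If $p\nmid\det L$, then $q(\beta)=1$ for all primitive $\beta$, so all $q_j$ equal $1$ and all roots have norm $2$.
\end{proof}

\begin{cor}
The difference $\dim\Aut\Vb_L-\dim(\Aut V_L)_k$ is the number of $p$-reflective vectors of norm greater than $2$. If $\Vb_L$ and $\Vb_M$ become isomorphic over $\bar k$, then $L$ and $M$ are isometric.
\end{cor}
\begin{proof}
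By \cite[\S4.4]{CK25}, the dimension of $(\Aut V_L)_k$ is $r$ plus the number of norm $2$ vectors. The first claim now follows from Lemma \ref{lem:root-datum}. For the second, $L$ is the character group of any maximal torus of $G_{\bar k}$, and the norm of a character is twice the lowest weight of its eigenspace.
\end{proof}

\subsection{Examples}

The norms of two roots differ by a factor that is a power of $p$. So components of type $B_n$, $C_n$ or $F_4$ can occur only for $p=2$, and components of type $G_2$ only for $p=3$.

\begin{cor}\label{cor:root-lattices}
Let $Q$ be an irreducible root lattice of type ADE. Then $\Aut\Vb_Q$ is an extension of the group of diagram automorphisms by the split adjoint group of the same type, except in the following cases:
\[ \begin{array}{c|cccc}
(Q,p)&(A_1,2)&(A_2,3)&(D_4,2)&(D_n,2),\ n=3\text{ or }n\geq5\\ \hline
\Aut\Vb_Q&SL_2&G_2&F_4&PGSp_{2n}
\end{array} \]
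Here $D_3=A_3$.
\end{cor}
\begin{proof}
The norm $2$ vectors lie in $\Phi$, unless $(Q,p)=(A_1,2)$. Any other root has a coroot of norm $2/q\leq1$, which must be a minimal vector of a nonzero class in $Q^\vee/Q$. The minimal norms of these classes are $i(n+1-i)/(n+1)$ for $A_n$, $1$ and $n/4$ for $D_n$, $4/3$ for $E_6$, and $3/2$ for $E_7$. The only values of the form $2/q$ are $1/2$ for $A_1$, $2/3$ for $A_2$, and $1$ for $D_n$. These give the root data in the table, and in each of these cases $W=O(Q)$.
\end{proof}

The theorem applies equally well when $\Vb_L$ is not generated in weight one.
\begin{enumerate}
\item Let $p\equiv3\pmod4$ with $p>3$, and let $L$ have a basis $\beta,v$ with Gram matrix $\left(\begin{smallmatrix}2&1\\1&(p+1)/2\end{smallmatrix}\right)$. The vector $\gamma=2v-\beta$ is orthogonal to $\beta$, has norm $2p$, and satisfies $(\gamma,L)=p\bZ$. Thus $\Phi=\{\pm\beta,\pm\gamma\}$ and $\Aut\Vb_L=SO_4$, while the identity component of $\Aut V_L$ is $GL_2$.
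\item Let $p=2$, and let $L$ be $D_n^\vee$ with its form multiplied by $8$, where $n\geq5$. In the usual coordinates, $\Phi$ consists of the $\pm\epsilon_i$, with $q=4$, and the $\pm\epsilon_i\pm\epsilon_j$, with $q=8$. Thus $\Aut\Vb_L=\mathrm{Spin}_{2n+1}$, although $\Vb_L$ has no nonzero vectors of weight one.
\end{enumerate}

\begin{rem}
McKay observed that the character of $V_{E_8}$ is the cube root of $j$. By Proposition \ref{prop:quotient}, the normalized characters of the two exceptional quotients with symmetry $F_4$ and $G_2$ are
\[ \frac{\Theta_{D_4}(\tau)}{\eta(\tau)^2\eta(2\tau)^2}=t^{-1/4}(1+26t+79t^2+\cdots),\qquad \frac{\Theta_{A_2}(\tau)}{\eta(\tau)\eta(3\tau)}=t^{-1/6}(1+7t+8t^2+\cdots), \]
where $t=e^{2\pi i\tau}$. These are the fourth root of $T_{2A}+104$ and the sixth root of $T_{3A}+42$, for the McKay--Thompson series of \cite{CN79}.
\end{rem}

\section{Affine vertex algebras}

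\subsection{Frobenius twists}

Let $U$ be a graded vertex algebra over $k$, and let $q$ be a power of $p$. The \textbf{Frobenius twist} $U^{[q]}$ is the same vector space, with weights multiplied by $q$ and with fields $Y(a,z^q)$. Weak commutativity and weak associativity are preserved because $(z\pm w)^q=z^q\pm w^q$, so this is a vertex algebra. It has the same radical and the same automorphism group scheme as $U$.

Let $Q$ be an irreducible root lattice of type ADE. For each norm $2$ vector $\alpha$, put $\Gamma_\alpha(t)=\unit+te^\alpha$. For $\ell\geq0$, let $A(\ell)\subset V_Q^{\otimes\ell}$ be the vertex algebra over $\bZ$ generated by the coefficients of all $\Gamma_\alpha(t)^{\otimes\ell}$. These coefficients are the divided powers $(e_{(-1)})^n\unit/n!$ of the diagonal root vectors $e$. So $A(\ell)$ is the usual integral form of the simple affine vertex operator algebra of level $\ell$ \cite{M15}. Let $\overline{A}(\ell)$ be the simple quotient of $A(\ell)_k$. Note that $\overline{A}(1)=\Vb_Q$.

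The next proposition is a vertex algebra version of Steinberg's tensor product theorem \cite{St63}.

\begin{prop}\label{prop:steinberg}
If $\ell=\sum_i\ell_ip^i$ with $0\leq\ell_i<p$, then $\overline{A}(\ell)\cong\bigotimes_i\overline{A}(\ell_i)^{[p^i]}$.
\end{prop}
\begin{proof}
Consider the series
\[ \Gamma'_\alpha(t)=\bigotimes_i\Gamma_\alpha(t^{p^i})^{\otimes\ell_i}, \]
with coefficients in $\bigotimes_iA(\ell_i)_k^{[p^i]}$. Since $\ell_i!$ is invertible in $k$, the diagonal root vectors generate $A(\ell_i)_k$. If $\ell_i\neq0$, the coefficient of $t^{p^i}$ in $\Gamma'_\alpha(t)$ is the diagonal root vector of the $i$-th factor, by uniqueness of base $p$ expansions. So the coefficients of the $\Gamma'_\alpha(t)$ generate the tensor product.

In $V_Q\otimes k$, put
\[ F(t,z)=\big\langle Y(\Gamma_{\alpha_1}(t_1),z_1)\cdots Y(\Gamma_{\alpha_s}(t_s),z_s)\unit\big\rangle\in k((z_1))\cdots((z_s))[t_1,\ldots,t_s]. \]
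The corresponding expression for the $\Gamma_\alpha^{\otimes\ell}$ is $F^\ell$. For the $\Gamma'_\alpha$ it is $\prod_iF(t^{p^i},z^{p^i})^{\ell_i}$. These are equal, because $F$ has coefficients in $\bF_p$. Now apply parts (3) and (4) of Lemma \ref{lem:radical}.
\end{proof}

\subsection{Automorphisms at arbitrary level}

\begin{thm}\label{thm:affine}
Let $Q$ be an irreducible root lattice of type ADE, let $p$ be any prime, and suppose $\ell\geq1$ has exactly $m$ nonzero digits in base $p$. Then there is an isomorphism of group schemes
\[ \Aut\overline{A}(\ell)\cong(\Aut\Vb_Q)^m, \]
where $\Aut\Vb_Q$ is given by Corollary \ref{cor:root-lattices}. In particular, $\Aut\overline{A}(\ell)$ is smooth, with semisimple identity component.
\end{thm}
\begin{proof}
First suppose $\ell<p$. Then $A(\ell)_k$ is generated by its weight one space. This space is the diagonal copy of $\fg=(V_Q\otimes k)_1$, and the form $a_{(1)}b$ on it is $\ell$ times the form on $\fg$. The commutator formula expresses $\langle w\unit\rangle$, for any word $w$ in weight one vectors, in terms of the bracket and the form.

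It follows that the weight one space of $\overline{A}(\ell)$ is the quotient $\overline{\fg}$ of $\fg$ by the radical of its invariant form. By Lemma \ref{lem:radical}(3), it also follows that $\Aut\overline{A}(\ell)$ is the group scheme of linear automorphisms of $\overline{\fg}$ that preserve the bracket and the form. Since $\ell$ is a unit, this group does not depend on $\ell$. Taking $\ell=1$ identifies it with $\Aut\Vb_Q$.

In general, let $i$ be minimal with $\ell_i\neq0$. By Proposition \ref{prop:steinberg}, we may write $\overline{A}(\ell)=B\otimes B'$, where $B=\overline{A}(\ell_i)^{[p^i]}$ and all weights of $B'$ are divisible by $p^{i+1}$. The subspace of weight $p^i$ lies in $B$ and generates it. So every automorphism over $R$ preserves $B_R$, and hence also its commutant.

This commutant is $(Z\otimes B')_R$, where $Z$ is the space of $v\in B$ killed by all non-negative modes. If $v\in Z$ is homogeneous of positive weight, then $v_{(-1)}$ commutes with all modes. So $wv=v_{(-1)}w\unit$ has no component of weight zero for any word $w$, and $v=0$. Thus $Z=k\unit$, and the commutant is $B'_R$. We conclude that $\Aut\overline{A}(\ell)=\Aut B\times\Aut B'$, and the theorem follows by induction on $m$.
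\end{proof}

\section{Additional questions}

Our results leave several problems open.
\begin{enumerate}
\item Is every homogeneous derivation of a simple rational $C_2$-cofinite vertex algebra in characteristic $p$ a sum of residues of Frobenius currents? This would be the positive characteristic form of Han's theorem \cite{H26}. One may also ask whether the automorphism group scheme of such an algebra is always smooth, with reductive identity component.
\item For an indefinite lattice, the definition of $\Phi$ still makes sense, but there are also derivations whose degrees have non-positive norm. What is the automorphism group of the simple quotient in that case?
\item What is the analogue of Theorem \ref{thm:affine} for types that are not simply laced, and for $W$-algebras?
\item The lattices $A_2$ and $D_4$ are similar to their duals, and these similarities give the special isogenies of $G_2$ and $F_4$ on root data. Can the isogenies, and with them the Ree groups, be constructed directly from the vertex algebras?
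\end{enumerate}

\begin{thebibliography}{GMP26}

\bibitem[B86]{B86} R. E. Borcherds, \emph{Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Natl. Acad. Sci. USA 83 (1986), 3068--3071.

\bibitem[CK25]{CK25} S. Carnahan and H. Kobayashi, \emph{Automorphism group schemes of lattice vertex algebras}, arXiv:2502.06121.

\bibitem[CN79]{CN79} J. H. Conway and S. P. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. 11 (1979), 308--339.

\bibitem[DG12]{DG12} C. Dong and R. L. Griess, Jr., \emph{Integral forms in vertex operator algebras which are invariant under finite groups}, J. Algebra 365 (2012).

\bibitem[DN99]{DN99} C. Dong and K. Nagatomo, \emph{Automorphism groups and twisted modules for lattice vertex operator algebras}, Contemp. Math. 248 (1999).

\bibitem[FG92]{FG92} D. Frohardt and R. L. Griess, Jr., \emph{Automorphisms of modular Lie algebras}, Nova J. Algebra Geom. 1 (1992).

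\bibitem[FLM88]{FLM88} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[GL15]{GL15} R. L. Griess, Jr. and C. H. Lam, \emph{Groups of Lie type, vertex algebras, and modular moonshine}, Int. Math. Res. Not. (2015).

\bibitem[GL26]{GL26} R. L. Griess, Jr. and C. H. Lam, \emph{Lattice vertex algebras over a field of positive characteristic: degenerate cases}, arXiv:2607.28933.

\bibitem[GMP26]{GMP26} T. Gannon, R. Mader and A. Pianzola, \emph{Representability of the automorphism group of finitely generated vertex algebras}, arXiv:2605.15605.

\bibitem[H26]{H26} J. Han, \emph{Inner derivations and automorphism groups of vertex operator algebras}, arXiv:2611.28814.

\bibitem[M15]{M15} R. McRae, \emph{On integral forms for vertex algebras associated with affine Lie algebras and lattices}, J. Pure Appl. Algebra 219 (2015).

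\bibitem[Mi17]{Mi17} J. S. Milne, \emph{Algebraic Groups}, Cambridge University Press, 2017.

\bibitem[Mu14]{Mu14} Q. Mu, \emph{Lattice vertex algebras over fields of prime characteristic}, J. Algebra 417 (2014).

\bibitem[MZ26]{MZ26} Q. Mu and H. Zhao, \emph{Lattice vertex algebras of type ADE over fields of prime characteristic and their representations}, arXiv:2608.20706.

\bibitem[P92]{P92} S. Prevost, \emph{Vertex algebras and integral bases for the enveloping algebras of affine Lie algebras}, Mem. Amer. Math. Soc. 96 (1992), no. 466.

\bibitem[St61]{St61} R. Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. 11 (1961).

\bibitem[St63]{St63} R. Steinberg, \emph{Representations of algebraic groups}, Nagoya Math. J. 22 (1963).

\end{thebibliography}

\end{document}
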